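\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lifespan}{LifeSpan}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf An elementary proof of life-span estimates\\
for the semilinear wave equation\\[3pt]
with space-dependent critical damping}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\footnotesize {\bf Abstract.}
We give a short proof of the upper bounds of Ikeda and Sobajima for the lifespan of small solutions to
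\[
\pa_t^2u-\Delta u+V_0|x|^{-1}\pa_tu=|u|^p\quad\text{in }\R^N\times(0,T),
\]
where $N\geq3$, $\frac{N}{N-1}<p\leq p_0(N+V_0)$ and $p_0$ is the Strauss exponent. We test the equation with the time translates of one product of two powers, and take the $L^p$-norm in the translation parameter by Hilbert's inequality. The outcome is a single separable first-order differential inequality, which gives the critical and subcritical bounds together. No special functions, iteration or second-order blowup lemma are needed. We also correct a misprint in one parameter region of the original statement.}
\end{quote}

\section{Introduction}

We study the lifespan of solutions to
\begin{equation}\label{ndw}
\begin{cases}
\pa_t^2u-\Delta u+V_0|x|^{-1}\pa_tu=|u|^p, & (x,t)\in\R^N\times(0,T),\\
u(x,0)=\ep f(x),\quad \pa_tu(x,0)=\ep g(x), & x\in\R^N,
\end{cases}
\end{equation}
where $N\geq3$, $V_0\geq0$, $\ep>0$ is small, and $f,g$ are smooth functions with
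\begin{equation}\label{data}
f\geq0,\qquad g\geq0,\qquad g\not\equiv0,\qquad \supp(f,g)\subset\overline{B(0,1)}.
\end{equation}
Let $p_0(n)$ be the positive root of
\[
\gamma(n;p)=2+(n+1)p-(n-1)p^2 .
\]

For $V_0=0$, blowup below $p_0(N)$ is due to John \cite{John} when $N=3$ and to Sideris \cite{Sideris} when $N\geq4$. The critical case in high dimensions was settled by Yordanov--Zhang \cite{YZ} and Zhou \cite{Zhou}, and the sharp upper bound of the lifespan there by Takamura--Wakasa \cite{TW}. Zhou--Han \cite{ZH} reproved that bound with hypergeometric test functions, and Ikeda--Sobajima--Wakasa \cite{ISW} shortened the argument by using cut-off functions in time.

For $0\leq V_0<\frac{(N-1)^2}{N+1}$, Ikeda--Sobajima \cite{IS} proved blowup and lifespan estimates up to the shifted exponent $p_0(N+V_0)$. Dai--Kubo--Sobajima \cite{DKS} removed a loss $\ep^{-\delta}$ from these estimates and allowed $V_0<N-1$, more general data and an inverse-square potential. Sobajima's report \cite{So} also concerns the test function method for \eqref{ndw}. Lai--Liu--Tu--Wang \cite{LLTW} treated general coefficients with solutions of an elliptic eigenvalue problem; they reach the critical power for scattering damping, and Ikeda--Tu--Wang \cite{ITW} recently added a short-range potential.

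The simplest complete proof of the theorem of \cite{IS} that we know is the one in \cite{DKS}. It constructs a family of hypergeometric solutions of the adjoint equation and finds their behavior near the light cone in three regimes. Different members of the family then give a lower and an upper bound for a weighted integral of $|u|^p$. The critical power requires a further step, with a borderline member of the family and a pair of differential inequalities, one of which has a logarithmic weight.

Our purpose is to replace these steps by one inequality, Lemma \ref{lem:key}, which holds in the same form for all $p>\frac{N}{N-1}$ and is proved with an elementary test function. We first fix the class of solutions and the parameter regions.

\begin{definition}\label{def:sol}
A solution of \eqref{ndw} on $[0,T]$ is a function
\[
u\in C^2([0,T];L^2(\R^N))\cap C^1([0,T];H^1(\R^N))\cap C([0,T];H^2(\R^N))
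\]
which satisfies \eqref{ndw} and $\supp u(t)\subset\overline{B(0,1+t)}$. For a solution $u_\ep$ with parameter $\ep$, $\lifespan(u_\ep)$ is the supremum of those $T$ for which it extends to a solution on $[0,T]$.
\end{definition}

The theorem of \cite{IS} is a statement about solutions in this class, which are constructed there under the restriction $p<\frac{N-2}{N-4}$ if $N\geq5$. Our proof applies to any solution in the class and uses no result of \cite{IS}.

\begin{definition}\label{def:regions}
With $V_*=\frac{(N-1)^2}{N+1}$, define sets of pairs $(p,V_0)$ by
\begin{align*}
\Omega_0&=\big\{p=p_0(N+V_0),\ \ 0\leq V_0<V_*\big\},\\
\Omega_1&=\big\{\max\{p_0(N+2+V_0),\tfrac{2}{N-1-V_0}\}\leq p<p_0(N+V_0),\ \ 0\leq V_0<V_*\big\},\\
\Omega_2&=\big\{\tfrac{2(N+1)}{N+1+V_0}<p<\tfrac{2}{N-1-V_0},\ \ \tfrac{(N+1)(N-2)}{N+2}<V_0<V_*\big\},\\
\Omega_3&=\big\{\tfrac{N}{N-1}<p\leq p_0(N+2+V_0),\ \ V_0\geq0\big\}.
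\end{align*}
\end{definition}

The first three sets are those of \cite{IS}; for the fourth see Remark \ref{rem:misprint}. We prove the following.

\begin{theorem}\label{main}
Let $N\geq3$, $V_0\geq0$ and $\frac{N}{N-1}<p\leq p_0(N+V_0)$, and assume \eqref{data}. Then $\lifespan(u_\ep)<\infty$ for every $\ep>0$, and for $0<\ep\leq1$,
\[
\lifespan(u_\ep)\leq
\begin{cases}
\exp[C\ep^{-p(p-1)}] & \text{if }p=p_0(N+V_0),\\[4pt]
C\ep^{-2p(p-1)/\gamma(N+V_0;p)} & \text{if }p<p_0(N+V_0),
\end{cases}
\]
where $C$ is independent of $\ep$.
\end{theorem}

A comparison of exponents yields the main theorem of \cite{IS}, without the factor $\ep^{-\delta}$ that appears there in the last three cases.

\begin{corollary}\label{cor}
Let $N\geq3$, $p>\frac{N}{N-1}$ and $(p,V_0)\in\Omega_0\cup\Omega_1\cup\Omega_2\cup\Omega_3$, and assume \eqref{data}. Then $\lifespan(u_\ep)<\infty$ for every $\ep>0$, and for $0<\ep\leq1$,
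\[
\lifespan(u_\ep)\leq
\begin{cases}
\exp[C\ep^{-p(p-1)}] & \text{in }\Omega_0,\\[3pt]
C\ep^{-2p(p-1)/\gamma(N+V_0;p)} & \text{in }\Omega_1,\\[3pt]
C\ep^{-\frac{2(p-1)}{2N-(N-1+V_0)p}} & \text{in }\Omega_2,\\[3pt]
C\ep^{-1} & \text{in }\Omega_3.
\end{cases}
\]
\end{corollary}

\begin{remark}\label{rem:misprint}
In the 2017 preprint of \cite{IS}, the bound $C_\delta\ep^{-1-\delta}$ is asserted for
\[
\max\Big\{\frac{N}{N-1},\frac{N+3+V_0}{N+1+V_0}\Big\}<p<\max\Big\{p_0(N+2+V_0),\frac{2(N+1)}{N+1+V_0}\Big\}.
\]
The second maximum should be a minimum: this is what the choice of $q$ in \cite[Section 4.2]{IS} requires. Our $\Omega_3$ contains the corrected region. It also contains all of the printed region except the points with
\[
p_0(N+2+V_0)<p<\frac{2(N+1)}{N+1+V_0},
\]
and on that set the printed assertion is false in general.

Indeed, let $N=3$ and $V_0=0$. For $1<p<1+\sqrt2$ and $f,g\in C_c^\infty(\R^3)$, Lindblad \cite{Lindblad} proved that a continuous solution exists up to time $c\ep^{-2p(p-1)/\gamma(3;p)}$ when $\ep$ is small (see also \cite[Section 1]{Takamura}). It stays in the class of Definition \ref{def:sol}, by the energy inequality and $\||u|^p\|_{H^1}\leq C\|u\|_{L^\infty}^{p-1}\|u\|_{H^1}$. The power $p=1.9$ lies in the printed region $\frac32<p<2$, but gives $2p(p-1)/\gamma(3;p)=3.42/2.38>1$.
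\end{remark}

\begin{remark}
For $V_0<N-1$ the estimates of Theorem \ref{main} are in \cite{DKS}; our contribution is the proof. Several of its ingredients are borrowed. Up to normalization and translation, our test function is the member $\beta=N-1$ of the hypergeometric family of \cite{IS,DKS}, which happens to be elementary. For $V_0=0$ it is the function used, with one fixed translation, for subcritical powers in \cite[Section 2]{ISW}. The cut-off belongs to the test function method of Mitidieri--Pokhozhaev \cite{MP}, and the idea of turning a cut-off estimate into a differential inequality in the scale is from \cite{IS19}. An $L^p$-bound for a one-dimensional operator across the light cone was already used in \cite{YZ}, together with the Radon transform. The step that we have not found elsewhere is to keep the translation as a variable and take the $L^p$-norm with respect to it.
\end{remark}

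Section 2 introduces the test function. In Section 3 we prove the key inequality and deduce Theorem \ref{main} and Corollary \ref{cor}. Throughout, $p'=\frac{p}{p-1}$, and $c,C$ are positive constants depending only on $N$, $V_0$, $p$ and $\int g\,dx$.

\section{An explicit solution of the adjoint equation}

The adjoint of the linear part of \eqref{ndw} is
\[
L^*=\pa_t^2-\Delta-\frac{V_0}{|x|}\pa_t .
\]
We write
\[
a=\frac{N-1+V_0}{2},\qquad b=\frac{N-1-V_0}{2},\qquad
\mathcal{Q}_R=\{(x,t)\;;\;0\leq t\leq R,\ |x|\leq1+t\},
\]
so that $a+b=N-1$ and $|b|\leq a$.

\begin{definition}
For $s\geq1$, $t\geq0$ and $|x|<2+t$, put
\[
\Phi_s(x,t)=s^aX^{-b}Z^{-a},\qquad X=s+1+t+|x|,\qquad Z=s+1+t-|x|.
\]
\end{definition}

\begin{lemma}\label{lem:phi}
Let $1\leq s\leq R$.
\begin{itemize}
\item[\bf(i)] $L^*\Phi_s=0$ for $x\neq0$, and $0\leq-\pa_t\Phi_s\leq2a\,\Phi_s/Z$.
\item[\bf(ii)] $\Phi_s\geq cs^{-b}$ in $\mathcal{Q}_s$, and $\Phi_s\leq CR^{-b}$ in $\mathcal{Q}_R\cap\{t\geq R/2\}$.
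\end{itemize}
\end{lemma}

\begin{proof}
{\bf(i)} With $r=|x|$ we have $\pa_t=\pa_X+\pa_Z$ and $\pa_r=\pa_X-\pa_Z$. Hence $L^*=4\pa_X\pa_Z-\frac2r(a\pa_X-b\pa_Z)$ on radial functions. Since $X-Z=2r$,
\[
\frac{L^*\Phi_s}{\Phi_s}=\frac{4ab}{XZ}-\frac{2ab}{r}\Big(\frac1Z-\frac1X\Big)=0.
\]
The second assertion follows from $-\pa_t\Phi_s=(b/X+a/Z)\Phi_s$ and $|b|/X\leq a/Z$.

{\bf(ii)} In $\mathcal{Q}_R$ we have
\begin{equation}\label{sizes}
s\leq Z\leq X\leq5R,\qquad |x|\leq2R.
\end{equation}
The case $R=s$ gives the lower bound. If $t\geq R/2$, then $R/2\leq X\leq5R$, and so $\Phi_s\leq X^{-b}\leq CR^{-b}$.
\end{proof}

Fix a smooth nonincreasing function $\eta$ with $\eta=1$ on $[0,\frac12]$ and $\eta=0$ on $[1,\infty)$, and put $\psi_R(t)=\eta(t/R)^{2p'}$. Then $\psi_s\leq\psi_R$ for $s\leq R$. Since $2p'-2=2p'/p$, we also have $R|\psi_R'|+R^2|\psi_R''|\leq C\psi_R^{1/p}$.

\begin{lemma}\label{lem:error}
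For $1\leq s\leq R$,
\[
|L^*(\psi_R\Phi_s)|\leq\frac{CR^{-b}\psi_R^{1/p}}{|x|\,Z}\qquad\text{in }\mathcal{Q}_R\setminus\{x=0\}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:phi} {\bf(i)},
\[
L^*(\psi_R\Phi_s)=\psi_R''\Phi_s+2\psi_R'\pa_t\Phi_s-\frac{V_0}{|x|}\psi_R'\Phi_s .
\]
This vanishes for $t<R/2$. For $t\geq R/2$, Lemma \ref{lem:phi} bounds its absolute value by
\[
CR^{-b}\psi_R^{1/p}\Big(\frac1{R^2}+\frac1{RZ}+\frac1{R|x|}\Big).
\]
By \eqref{sizes}, each term in the parentheses is at most $10/(|x|Z)$.
\end{proof}

\section{Proof of the lifespan estimates}

\subsection{The key inequality}

Besides H\"older's inequality we need only Hilbert's inequality \cite[Chapter IX]{HLP}, whose proof we recall.

\begin{lemma}\label{lem:hilbert}
For $1<p<\infty$ and measurable $h\geq0$,
\[
\int_0^\infty\Big(\int_0^\infty\frac{h(\tau)}{s+\tau}\,d\tau\Big)^pds\leq C\int_0^\infty h(\tau)^p\,d\tau .
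\]
\end{lemma}

\begin{proof}
The inner integral equals $\int_0^\infty\frac{h(s\theta)}{1+\theta}\,d\theta$. By Minkowski's inequality, its $L^p$-norm in $s$ is at most $\|h\|_{L^p}\int_0^\infty\frac{\theta^{-1/p}}{1+\theta}\,d\theta$, and the last integral is finite.
\end{proof}

Let $u$ be a solution on $[0,T]$ with $T>2$. By the equation and Hardy's inequality, $|u|^p\in C([0,T];L^2(\R^N))$. Therefore the following two functions are finite, $G$ is continuous, and $H$ is of class $C^1$.

\begin{definition}
For $1\leq R\leq T$, put
\[
G(R)=\ep+\iint_{\mathcal{Q}_R}|u|^p\psi_R\,dx\,dt,\qquad
H(R)=\int_1^R\big(s^{-b}G(s)\big)^p\,ds .
\]
\end{definition}

\begin{lemma}\label{lem:key}
If $p>\frac{N}{N-1}$, then
\begin{equation}\label{key}
H(R)\leq CR^{ap-N}G(R)\qquad\text{for }1\leq R\leq T.
\end{equation}
\end{lemma}

\begin{proof}
Let $1\leq s\leq R$. We multiply the equation by $\psi_R\Phi_s$ and integrate by parts. This is legitimate because $u(t)$ is supported in $|x|\leq1+t$, while $\Phi_s$ is a smooth function of $(|x|,t)$ for $|x|<2+t$. In particular, near $x=0$ it is Lipschitz with second derivatives $O(|x|^{-1})$, hence locally in $H^2$ as $N\geq3$. We obtain
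\begin{multline}\label{identity}
\ep\int_{B(0,1)}\Big[\Big(g+\frac{V_0}{|x|}f\Big)\Phi_s-f\,\pa_t\Phi_s\Big]_{t=0}dx
+\iint_{\mathcal{Q}_R}|u|^p\psi_R\Phi_s\,dx\,dt\\
=\iint_{\mathcal{Q}_R}u\,L^*(\psi_R\Phi_s)\,dx\,dt .
\end{multline}
The terms containing $f$ are nonnegative by Lemma \ref{lem:phi} {\bf(i)}. Since $\int g\,dx>0$, $\psi_R\geq\psi_s$ and $\Phi_s\geq cs^{-b}$ in $\mathcal{Q}_s$, the left-hand side is at least $cs^{-b}G(s)$.

On the right-hand side we use Lemma \ref{lem:error} and, for each $x$, replace $t$ by the variable $\tau=1+t-|x|$. Then $\tau\geq0$ in $\mathcal{Q}_R$ and $Z=s+\tau$. Let $w(x,\tau)$ be the function $|u|\psi_R^{1/p}$ in these variables, extended by zero outside $\mathcal{Q}_R$. It does not depend on $s$, and \eqref{identity} gives
\begin{equation}\label{pointwise}
s^{-b}G(s)\leq CR^{-b}\int_0^\infty\frac{h(\tau)}{s+\tau}\,d\tau,
\qquad h(\tau)=\int_{B(0,2R)}\frac{w(x,\tau)}{|x|}\,dx .
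\end{equation}
Since $p'<N$, H\"older's inequality in $x$ yields
\[
\int_0^\infty h^p\,d\tau
\leq\Big(\int_{B(0,2R)}\frac{dx}{|x|^{p'}}\Big)^{p-1}\iint w^p\,dx\,d\tau
\leq CR^{(N-1)p-N}G(R).
\]
Now raise \eqref{pointwise} to the power $p$, integrate over $1\leq s\leq R$, and apply Lemma \ref{lem:hilbert}:
\[
H(R)\leq CR^{-bp}R^{(N-1)p-N}G(R)=CR^{ap-N}G(R).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
Write $\gamma=\gamma(N+V_0;p)\geq0$. Since $N-b=a+1$,
\begin{equation}\label{gamma}
\frac{\gamma}{2}=1+(a+1)p-ap^2=1-bp+p(N-ap).
\end{equation}
Let $u$ be a solution on $[0,T]$ with $T>2$. By the definition of $H$ and Lemma \ref{lem:key},
\[
H'(R)=R^{-bp}G(R)^p\geq cR^{\frac{\gamma}{2}-1}H(R)^p,\qquad1\leq R\leq T.
\]
Moreover, $G\geq\ep$ gives $H(2)\geq c\ep^p$. Dividing by $H^p$ and integrating over $[2,T]$, we get
\[
\int_2^TR^{\frac{\gamma}{2}-1}\,dR\leq CH(2)^{1-p}\leq C\ep^{-p(p-1)}.
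\]
Thus
\[
T\leq2\exp[C\ep^{-p(p-1)}]\quad\text{if }\gamma=0,
\qquad
T^{\gamma/2}\leq2^{\gamma/2}+C\ep^{-p(p-1)}\quad\text{if }\gamma>0.
\]
These bounds are trivial for $T\leq2$, so they hold for every $T<\lifespan(u_\ep)$. The lifespan is therefore finite, and the stated estimates follow for $\ep\leq1$ after enlarging $C$.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}

\begin{proof}
In $\Omega_0$ and $\Omega_1$ the assertion is that of Theorem \ref{main}. In the other two regions it suffices to check that $\gamma>0$ and that $2p(p-1)/\gamma$ does not exceed the stated exponent.

In $\Omega_2$, the conditions $p<\frac{2}{N-1-V_0}$ and $V_0<V_*$ read $bp<1$ and $a<Nb$. Hence $ap<N$, and \eqref{gamma} gives $\gamma>2p(N-ap)>0$. Therefore
\[
\frac{2p(p-1)}{\gamma}<\frac{p-1}{N-ap}=\frac{2(p-1)}{2N-(N-1+V_0)p}.
\]
In $\Omega_3$ we have $\gamma=\gamma(N+2+V_0;p)+2p(p-1)\geq2p(p-1)>0$, so that $2p(p-1)/\gamma\leq1$.
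\end{proof}

\begin{remark}
Inequality \eqref{key} contains both of the estimates that earlier proofs derive separately. Keeping only $1\leq s\leq2$ in $H$ gives the usual lower bound $G(R)\geq c\ep^pR^{N-ap}$ for $R\geq2$. When $\gamma=0$, inserting this bound back into $H$ produces $\int_2^Rds/s$, which is the logarithmic gain of the critical case.
\end{remark}

\begin{remark}
The equation is used only through \eqref{identity}. Hence the same bounds on $T$ hold for every weak solution $u\in L^p(\R^N\times(0,T))$ that is supported in $\mathcal{Q}_T$ and satisfies this identity for $1\leq s\leq R\leq T$.
\end{remark}

\end{document}
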